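\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\begin{document}

\centerline{\bf Born--Infeld dark matter and a stable tachyon solution}
\centerline{\bf to the Cosmic Coincidence Problem}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\medskip

A tachyon with inverse square potential is coupled to cold dark matter by letting its Born--Infeld factor multiply the particle mass. Gravity is minimally coupled, and the decay of dark energy follows from the action. It is proved that every expanding flat solution starts as the standard hot universe and ends in accelerated expansion with one and the same ratio of dark matter to dark energy. The linear perturbations of the dark sector have no ghost and have sound speeds 0 and 1. Their gravitational potential is bounded for all times, uniformly in the wavenumber. For a general first-order coupling of a scalar to cold dark matter, a necessary and sufficient condition is found for the short-wavelength potential to stay bounded during accelerated scaling. The present model satisfies it. Conformally and disformally coupled non-phantom models all violate it. PACS nos. 98.80.Cq, 95.35.+d, 95.36.+x.

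\section{Introduction}

Sen's work on unstable D-branes gave the rolling tachyon a Born--Infeld lagrangian with the limiting speed $\dot\phi=1$ [1]. Its cosmology was soon studied, and the inverse square potential was found to give power-law expansion [2]. Meanwhile, supernovae had shown that the expansion accelerates [3]. The densities of dark energy (DE) and cold dark matter (CDM) are comparable today, although they normally dilute at very different rates. This is the cosmic coincidence problem (CCP). A dynamical answer is an accelerated \emph{scaling} state, in which $r=\rho_m/\rho_\phi$ is constant.

Srivastava [4] proposed to reach such a state through the decay of a non-minimally coupled tachyon into CDM, and obtained $r\to0.304$ for an inverse quartic potential. That calculation concerns one assumed solution, and its transfer term is not obtained by varying a coupling to CDM. Moreover, its densities fall as $t^{-4}$ while $H\propto t^{-1}$, so that only the ratio of two Einstein equations is imposed and the Friedmann equation itself is not satisfied.

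Models with an action meet two obstacles. The first is the matter era. Coupled quintessence has an accelerated scaling attractor [5], but Amendola, Quartin, Tsujikawa and Waga [6] showed, for a wide class of scaling lagrangians, that a matter era cannot precede it. A varying coupling [7], a second dark species [8] or a disformal coupling on a D-brane [9] can restore the matter era. The second obstacle is the force that accompanies the energy transfer. It makes perturbations grow rapidly in the scaling state and produces an excessive integrated Sachs--Wolfe effect [7,10]. Momentum exchange can weaken clustering [11--13], but the model with both exchanges developed in [12] ends in a state dominated by the scalar. Accelerated scaling is still being sought with prescribed transfer terms [14].

Two other lines of work are close to the present one. Kinetic couplings were studied in [15], and Pace, Rozas-Fern\'andez and T\"urker [16] multiplied the matter lagrangian by a power of the tachyon Born--Infeld factor and examined the homogeneous fixed points. In mimetic theories, a constraint $(\nabla\phi)^2=1$ and a potential $\phi^{-2}$ give a matter era followed by power-law acceleration [17,18]. There the dust is a Lagrange multiplier of either sign, with no conserved particles and no propagating scalar wave. For irrotational flow, the model below can be written as a two-field mimetic theory, whose sound speeds 0 and 1 are known [19]. Its late-time background is that of [17,18].

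Here both obstacles are removed in one model with conserved CDM particles. Result 1 gives the whole history of every expanding flat solution, with baryons and radiation. Result 2 bounds the linear perturbations of the dark sector on all scales. Result 3 determines, within the general class of couplings of [12,13], when the short-wavelength potential can be bounded. It extends the growth rate of [10] to this class and shows that a diverging scalar inertia, such as the Born--Infeld factor provides, is necessary in a causal theory. These three statements appear to be new.

Section 2 derives the equations for a general coupling. Section 3 treats the tachyon model, and section 4 the general criterion. The signature is $(+,-,-,-)$, and $8\pi G=1$.

\section{Basic equations}

Let CDM have a conserved current $nu^\mu$ with $n>0$. Put $X=\frac12\nabla^\mu\phi\nabla_\mu\phi$ and $Z=u^\mu\nabla_\mu\phi$. The dark sector is minimally coupled to Einstein gravity and has the lagrangian
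\begin{equation}
L=P(\phi,X,Z)-nM(\phi,X,Z). \label{L}
\end{equation}
Linearity in $n$ is the condition that CDM has zero sound speed [13]. The energy-momentum tensor is ([13], eqs.~(2.25)--(2.27), in the present signature)
\begin{equation}
T_{\mu\nu}=I\,u_\mu u_\nu+L_X\nabla_\mu\phi\nabla_\nu\phi-Pg_{\mu\nu},
\qquad I=nM+ZL_Z, \label{T}
\end{equation}
where the subscripts $X$ and $Z$ denote partial derivatives.

In a flat universe with scale factor $a(t)$, and also at first order in perturbations, $X=Z^2/2$. A bar means that this substitution is made before differentiating. The energy density is $\rho=\rho_m+\rho_\phi$, with
\begin{equation}
\rho_m=n(\bar M-Z\bar M_Z),\qquad \rho_\phi=Z\bar P_Z-\bar P. \label{split}
\end{equation}
Thus $\rho_m$ is the part of the energy that is proportional to the number of particles. It has no pressure, and eq.~\eqref{poisson} below shows that it is the density with which the particles gravitate. (In [12,13] the term $-nZ\bar M_Z$ is counted as DE.) Define also
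\begin{equation}
h=\rho_\phi+P,\qquad K=Z^2\bar L_{ZZ},\qquad \kappa=Z^2L_X,\qquad
D=\kappa+\frac{(h-\kappa)^2}{I}. \label{coef}
\end{equation}
Then $I+\kappa=\rho_m+h=\rho+P$. In the second-order expansion of $L$, the coefficients $\bar L_{ZZ}$ and $I$ multiply $\frac12\dot{\delta\phi}^2$ and half the squared fluid velocity. Absence of ghosts means that both are positive.

With uncoupled baryons $\rho_b\propto a^{-3}$ and radiation $\rho_\gamma\propto a^{-4}$, the homogeneous equations are
\begin{equation}
3H^2=\rho+\rho_b+\rho_\gamma,\qquad
\frac{d}{dt}(a^3\bar L_Z)=a^3\bar L_\phi,\qquad a^3n={\rm const}. \label{bg}
\end{equation}
They imply $\dot\rho=-3H(\rho+P)$. The transfer rate $\Gamma$ from DE to CDM is defined by the first of the relations
\begin{equation}
\dot\rho_m+3H\rho_m=\Gamma\rho_m,\qquad \dot h+3Hh=\dot P-\Gamma\rho_m, \label{transfer}
\end{equation}
and the second then follows. Below, $\epsilon=-\dot H/H^2$.

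Whenever perturbations are discussed, baryons and radiation are left out. There is no linear anisotropic stress, so the metric for scalar modes is
\[
dS^2=(1+2\Phi)dt^2-a^2(1-2\Phi)\,d{\bf x}^2 .
\]
Consider a real mode with wavenumber $k$ at times when $\dot\phi\ne0$. Put $\omega=k/a$, $u_i=\partial_i\sigma$, $\chi=\delta\phi/\dot\phi$ and $y=\dot\chi-\Phi$. Then $\delta Z=\ddot\phi\chi+\dot\phi y$, and eq.~\eqref{T} gives $T^0{}_i=\partial_i\Xi$ and
\begin{gather*}
\Xi=I\sigma+\kappa\chi,\qquad \delta P=\dot P\chi+hy,\\
\delta\rho=\dot\rho\chi+Ky+\rho_m(\delta n/n+3H\chi).
\end{gather*}
The two Einstein constraints [20] and the conservation of momentum and of particles read
\begin{gather}
\dot\Phi+H\Phi=\tfrac12\Xi,\qquad -2\omega^2\Phi=\delta\rho+3H\Xi, \label{E}\\
a^{-3}\frac{d}{dt}(a^3\Xi)=(\rho+P)\Phi+\delta P,\qquad
\frac{d}{dt}(\delta n/n-3\Phi)=-\omega^2\sigma. \label{C}
\end{gather}
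These are all the scalar equations. Indeed, the remaining Einstein equation follows from the first members of \eqref{E} and \eqref{C}. For $Z\neq0$, the Bianchi identity and particle conservation then give the equation for $\phi$ and the Euler equation.

Introduce $\Sigma$, $\Upsilon$, $\zeta$ and $\Delta$ by
\[
\Xi=\rho_m\Sigma+h\chi,\qquad \Upsilon=\chi-\Sigma,\qquad
\zeta=\Phi+H\Sigma,\qquad \Delta=\delta n/n+3H\Sigma .
\]
Then $\sigma=\Sigma+(h-\kappa)\Upsilon/I$. The first members of \eqref{E} and \eqref{C}, with \eqref{transfer} and the definition of $y$, become
\begin{equation}
\dot\Phi+H\Phi=\tfrac12[(\rho+P)\Sigma+h\Upsilon],\qquad
\dot\Sigma=\Phi+\Gamma\Upsilon,\qquad \dot\Upsilon=y-\Gamma\Upsilon. \label{three}
\end{equation}
Since $\dot H=-\frac12(\rho+P)$, they give $\dot\zeta=(\frac12h+H\Gamma)\Upsilon$. The second members become
\begin{equation}
-2\omega^2\Phi=\rho_m\Delta+Ky,\qquad \dot\Delta=3\dot\zeta-\omega^2\sigma. \label{poisson}
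\end{equation}
Multiply the first of eqs.~\eqref{poisson} by $a^3$, differentiate, and eliminate $\Delta$. As $h-\rho_m(h-\kappa)/I=D$, the outcome is
\begin{equation}
a^{-3}\frac{d}{dt}(a^3Ky)-\Gamma Ky+3\rho_m(\tfrac12h+H\Gamma)\Upsilon
=\omega^2\,(2\Gamma\Phi-h\Sigma-D\Upsilon). \label{wave}
\end{equation}
Eqs.~\eqref{three} and \eqref{wave} form a closed system, exact at linear order on all scales. The squared sound speeds are $0$ and $c_s^2=D/K$.

\section{Inverse square potential for the tachyon}

The model is
\begin{equation}
L=-V(\phi)-m(\phi)\,n\sqrt{1-\nabla^\mu\phi\nabla_\mu\phi},\qquad
V=\frac{\lambda}{\phi^2},\qquad m=m_0\phi^\beta, \label{model}
\end{equation}
with $\phi>0$ and $m_0>0$. The parameters are taken in the open set
\begin{equation}
\lambda=q(3q-2),\qquad q>1,\qquad q-1<\beta<2q-1. \label{window}
\end{equation}
Write $\dot\phi=v=\sin\alpha$ and $c=\cos\alpha>0$. Eqs.~\eqref{split} and \eqref{coef} give
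\begin{gather*}
\rho_m=mn/c,\qquad \rho_\phi=-P=V,\qquad h=0,\\
I=\rho_mc^2,\qquad \bar L_{ZZ}=\rho_m/c^2,\qquad \kappa=\rho_mv^2,\qquad K=D=\rho_m\tan^2\alpha .
\end{gather*}
So there is no ghost, and $c_s=1$.

Put $r=\rho_m/V$, $F=2/(r\phi)$ and $\ell=\beta/\phi$. Eqs.~\eqref{bg} say that
\[
\frac{d}{dt}(a^3\rho_mv)=a^3\rho_m(F-\ell c^2),\qquad
\frac{d}{dt}(a^3\rho_mc)=a^3\rho_m\ell vc .
\]
Solving for the derivatives,
\begin{equation}
\dot\alpha=c(F-\ell),\qquad \Gamma=Fv. \label{alpha}
\end{equation}
DE therefore decays into CDM whenever the tachyon rolls down its potential.

\bigskip
\noindent\underline{Case (a) Homogeneous universe}
\medskip

Take any data with $H>0$, $n>0$, $|v|<1$ and $\rho_b,\rho_\gamma\ge0$. Let a prime denote $d/d\tau$, where $d\tau=dt/\phi$. Put $v=\tanh\psi$, $\cH=H\phi$ and $r_o=(\rho_b+\rho_\gamma)/V$. Then
\begin{equation}
(\ln\phi)'=v,\qquad (\ln a)'=\cH=\sqrt{\tfrac\lambda3(1+r+r_o)},\qquad
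\psi'=\frac2r-\beta . \label{sys}
\end{equation}
Since $r=mn\cosh\psi/V$, this is an analytic system for $(\ln\phi,\ln a,\psi)\in\mathbb R^3$. A solution can be continued as long as these three variables are bounded. Also
\begin{equation}
\frac{r'}r=2v\Big(1+\frac1r\Big)-3\cH\le-f(r),\qquad
f(r)=\sqrt{1+r}\,\Big(\sqrt{3\lambda}-\frac{2\sqrt{1+r}}{r}\Big). \label{r}
\end{equation}
The last bracket increases with $r$ and has a simple zero at
\begin{equation}
r_*=\frac{2}{3q-2}.
\end{equation}
By \eqref{window}, $2/r_*-\beta>0$.

Consider first the future. On a bounded interval of $\tau$, the quantity $\ln\phi$ is bounded, $r$ is bounded above by \eqref{r}, and $\rho_b$ and $\rho_\gamma$ decrease. Hence $\cH$ and $\ln a$ are bounded. Then $r\ge mn/V$ is bounded away from zero, and $\psi$ is bounded. So the solution exists for all later $\tau$.

Eq.~\eqref{r} gives $\limsup r\le r_*$, and therefore $\liminf\psi'\ge2/r_*-\beta>0$. Thus $c\to0$ exponentially in $\tau$, $v\to1$, $t\to\infty$ and $\phi/t\to1$. Since $\rho_b/\rho_m\propto c/m$ and $\rho_\gamma/\rho_m\propto c/(ma)$, it follows that $r_o\to0$. At late times the equality in \eqref{r} makes $r'$ positive whenever $r$ is small enough, so $r$ stays away from zero. Hence $r'/r=-f(r)+o(1)$, and
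\begin{equation}
r\to r_*,\qquad \cH\to q,\qquad \epsilon\to1/q. \label{limit}
\end{equation}

Consider next the past, and let $(\tau_-,\infty)$ be the maximal interval of existence. Suppose that $r\le r_*$ throughout. If $\tau_-=-\infty$, then $\psi'\ge2/r_*-\beta$ makes $v$ negative at all early times. There $r'/r\le-\sqrt{3\lambda}$, so $r$ grows without bound towards the past, which is a contradiction. If $\tau_-$ is finite, then $\ln\phi$ is bounded near $\tau_-$. The inequalities $mn/V\le r\le r_*$ bound $a$ and $r$ away from zero. So $\psi$ is bounded and the solution can be continued, which is again a contradiction.

Hence $r>r_*$ at some time. At all earlier times $r$ is larger still, and $r'\le-Cr^{3/2}$ with $C>0$. This forces $\tau_-$ to be finite. As $(\ln\phi)'$ and $\psi'$ are bounded, $\ln\phi$ and $\psi$ have finite limits at $\tau_-$. Maximality then requires $a\to0$. So $V\to V_-$ and $a^3\rho_m\to C_m$ with finite positive limits, and $r\to\infty$. From now on $\tau_-=0$.

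The early epoch can be controlled uniformly over all solutions. The times with $r\ge4r_*$ form an initial interval, on which $f(r)\ge\frac12\sqrt{3\lambda r}$. There $d\tau\le-2(3\lambda)^{-1/2}r^{-3/2}dr$. Integrating $(\ln V)'=-2v$ and $(\ln a^3\rho_m)'=2v/r$ gives
\begin{equation}
\Big|\ln\frac{V}{V_-}\Big|\le\frac{8}{\sqrt{3\lambda}}\,r^{-1/2},\qquad
\Big|\ln\frac{a^3\rho_m}{C_m}\Big|\le\frac{8}{3\sqrt{3\lambda}}\,r^{-3/2}
\qquad(r\ge4r_*). \label{early}
\end{equation}
If $r=r_{\rm eq}>4r_*$ when $\rho_\gamma=\rho_m$, it follows that $r$ falls to $4r_*$ after $\frac13\ln(r_{\rm eq}/4r_*)+O(1)$ e-folds. The value $r_{\rm eq}$ is free, so the matter era can have any length. This proves the following.

\medskip
\noindent{\bf Result 1.} {\it Under \eqref{window}, every expanding flat solution of \eqref{model}, with any amounts of baryons and radiation, begins at a big bang near which it is a $\Lambda$CDM universe in the sense of \eqref{early}. It exists for all later times. It ends in accelerated expansion with $Ht\to q$ and $\rho_m/\rho_\phi\to2/(3q-2)$.}
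\medskip

The limiting CDM fraction is $2/(3q)$. For example, the value $0.3$ corresponds to $\lambda=280/27$, with any $\beta$ between $11/9$ and $31/9$.

\bigskip
\noindent\underline{Case (b) Perturbed universe}
\medskip

Fix any solution of case (a) with $r_o=0$. Then
\[
\epsilon=\frac{3r}{2(1+r)},\qquad \cH^2=\frac\lambda3(1+r),\qquad \frac{\cH'}{\cH}=v-\epsilon\cH .
\]
On $0<\tau<\infty$, the functions $r$, $\epsilon$ and $\cH$ are bounded away from zero, and $c$ is integrable. At late times $r'/r=-f(r)+O(c^2)$ with $df/dr>0$ at $r_*$. So $r-r_*$, $r'$ and $\cH'$ decay exponentially. In what follows, $C$ denotes constants that depend on the background solution but not on $k$.

It is convenient to use adiabatic and entropy variables, as in [19,21]:
\[
\Sigma=c^2\sigma+v\,\delta\phi,\qquad s=c(\delta\phi-v\sigma),\qquad
\eta=\delta Z/c-\dot\alpha\Sigma .
\]
They are regular at $v=0$. Where $v\neq0$, they satisfy $\Upsilon=s\cot\alpha$ and $y\tan^2\alpha=\eta\tan\alpha-\dot\alpha s$. The last of eqs.~\eqref{three} becomes $\dot s=\eta-\ell vs$. Eq.~\eqref{wave}, divided by $\rho_m$, becomes
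\[
\frac{d}{dt}(\eta\tan\alpha-\dot\alpha s)+3HcFs
=\omega^2\tan\alpha\,\Big(\frac{2cF}{\rho_m}\Phi-s\Big).
\]
Differentiating \eqref{alpha} gives
\[
\ddot\alpha=3HcF-cv\big[(F-\ell)^2+F^2+(3F-\ell)/\phi\big].
\]
Therefore
\begin{equation}
\dot\eta=-(F-\ell)v\eta-\omega^2\Big(s-\frac{2cF}{\rho_m}\Phi\Big)-\frac{c^2\cG}{\phi^2}s,\qquad
\cG=\frac{8}{r^2}+\frac{6-2\beta}{r}-\beta . \label{eta}
\end{equation}
The function $\cG$ is bounded. The zeros of $v$ are isolated, by analyticity, so the equations in these variables hold at all times by continuity.

Define
\begin{gather*}
x=\frac{k\phi}{a},\qquad \varpi=\sqrt{x^2+c^2},\qquad B=\frac{2c}{\epsilon r\cH},\\
S=Hs,\qquad U=S-B\Phi,\qquad \Pi=\frac{\cH\eta}{\varpi}.
\end{gather*}
The system is then
\begin{gather}
\zeta'=\frac{2c}{r}S,\qquad \Phi'=\cH\,[\epsilon\zeta-(1+\epsilon)\Phi], \label{slow}\\
U'=\varpi\Pi-d_1U-e,\qquad \Pi'=-\varpi U-d_2\Pi+\frac{c^2}{\varpi}(U-\cG S). \label{fast}
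\end{gather}
Here $e=d_1B\Phi+(B\Phi)'$ and $d_1=\epsilon\cH+\beta v$. From $x'/x=v-\cH$ and $c'/c=-v(2/r-\beta)$,
\begin{gather*}
d_2=\Big(\frac2r-\beta\Big)v+\frac{\varpi'}{\varpi}-\frac{\cH'}{\cH}
=\frac{x^2}{\varpi^2}\,d_3+\frac{c^2}{\varpi^2}\,d_4,\\
d_3=(\epsilon-1)\cH+\Big(\frac2r-\beta\Big)v,\qquad d_4=-\frac{\cH'}{\cH}=\epsilon\cH-v .
\end{gather*}
As $\tau\to0$, the rates $d_1$, $d_3$ and $d_4$ all tend to $+\infty$. As $\tau\to\infty$, $d_1\to1+\beta>0$ and $d_3\to2q-1-\beta>0$, while $d_4$ is integrable. Hence
\[
\mu=\max(0,-d_1,-d_3,-d_4)
\]
is integrable on $(0,\infty)$. It does not depend on $k$, and $d_1,d_2\ge-\mu$.

Measure a mode by
\begin{equation}
\cN=A_1+A_2,\qquad A_1=\max(|\Phi|,|\zeta|),\qquad A_2=\sqrt{U^2+\Pi^2}. \label{norm}
\end{equation}
These functions are locally Lipschitz, and the inequalities for their derivatives hold almost everywhere. One has $B\cH\le Cc$, $|S|\le C\cN$ and $|\Phi'|\le4\cH A_1$. Also $|d_1|+|B'/B|\le C\cH$, by \eqref{r}. Thus $|e|\le CcA_1$.

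By \eqref{slow}, $|\Phi|$ cannot increase when $|\Phi|\ge|\zeta|$. So $A_1'\le Cc\,\cN$. In the derivative of $A_2^2$ the terms $\pm\varpi U\Pi$ cancel, and $c^2/\varpi\le c$. So $A_2'\le\mu A_2+Cc\,\cN$. Gronwall's inequality now gives
\begin{equation}
\cN(\tau)\le C_0\,\cN(\tau_1),\qquad C_0=\exp\int_0^\infty(\mu+Cc)\,d\tau<\infty, \label{bound}
\end{equation}
for all $k>0$ and all $0<\tau_1\le\tau$.

It follows that $\zeta'$ is integrable at infinity, so $\zeta$ has a limit $\zeta_\infty$. By \eqref{slow}, $\Phi\to\zeta_\infty/(q+1)$. The comoving density contrast of the dark sector is $-\frac23(x/\cH)^2\Phi$, by \eqref{E}. It tends to zero because $x'/x\to1-q<0$.

The motion of the particles needs a separate check, because their inertia contains the small factor $c$. Put $J=x/(c\cH)$, $\cU=JU$ and $\theta=\eta/c$. Since $J'/J=d_3$, eqs.~\eqref{eta} and \eqref{fast} give
\[
\cU'=x\theta-d_5\,\cU-Je,\qquad \theta'=-x\,\cU-\frac{c\,\cG S}{\cH},
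\]
where
\[
d_5=d_1-d_3=\cH+2v\Big(\beta-\frac1r\Big)\ \longrightarrow\ 2(\beta-q+1)>0 .
\]
Fix $\tau_1>0$, and let $C_1$ denote constants that may also depend on $\tau_1$. For $\tau\ge\tau_1$, the two source terms are at most $C(x+c)\cN(\tau_1)$, and $\int_{\tau_1}^\infty x\,d\tau\le C_1k$. The terms $\pm x\,\cU\theta$ cancel in the derivative of $\cU^2+\theta^2$, and $d_5$ is eventually positive. Hence
\[
|\cU|+|\theta|\le C_1(1+k)\,\cN(\tau_1).
\]
For each $k$ it follows that $\cU'=-d_5\,\cU+o(1)$, so $\cU\to0$. The peculiar velocity and the number contrast are
\begin{gather*}
\omega\sigma=\frac{x}{\cH}\Big(\zeta-\Phi-\frac{vB}{c}\Phi\Big)-v\,\cU,\\
\Delta=-\frac{x^2\Phi}{\epsilon\cH^2}-v\theta+\frac{c}{\cH}\Big(\frac2r-\beta\Big)S .
\end{gather*}
As $B/c$ is bounded, $\omega\sigma\to0$ and
\begin{equation}
|\omega\sigma|\le C_1(1+k)\,\cN(\tau_1),\qquad |\Delta|\le C_1(1+k)^2\,\cN(\tau_1). \label{particles}
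\end{equation}

For vector modes, the Euler equation $u^\mu\nabla_{[\mu}(Mu_{\nu]})=0$ keeps the transverse part of $mc\,u_i$ constant. The transverse velocity is therefore proportional to $1/(amc)$. It decays at late times, since $(\ln amc)'=d_5$. Tensor modes obey the equation of general relativity. This proves the following.

\medskip
\noindent{\bf Result 2.} {\it Under \eqref{window}, on every expanding flat solution of the dark sector \eqref{model}, there is no ghost and the sound speeds are $0$ and $1$. Scalar modes satisfy \eqref{bound}, with one constant for all wavenumbers and all initial times. For each mode the gravitational potential converges, and the comoving density contrast and the particle velocity tend to zero. The particle variables obey \eqref{particles}.}
\medskip

The mechanism can be read off from \eqref{three} and \eqref{wave}. At short wavelengths $D\Upsilon\simeq2\Gamma\Phi$, so the extra force, relative to gravity, is
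\[
\frac{2\Gamma^2}{D}=\frac{8c^2}{\lambda r^3}.
\]
It vanishes in the past because $r\to\infty$. It vanishes in the future because $c\to0$, although the transfer rate $\Gamma/H$ tends to the non-zero value $3-2/q$.

\section{General coupling to dark matter}

Return to an arbitrary smooth lagrangian \eqref{L}, without baryons and radiation. Consider an expanding solution with $a\to\infty$ on which, at late times,
\begin{equation}
\dot\phi\ne0,\qquad I>0,\qquad K>0,\qquad D>0,\qquad h\ge0. \label{healthy}
\end{equation}
The inequalities for $I$, $K$ and $D$ exclude ghosts and gradient instabilities, and the last one excludes phantom DE. Put $N=\ln a$ and $\Omega=\rho_m/3H^2$. Suppose that the solution approaches accelerated scaling:
\begin{equation}
\epsilon\to\epsilon_*\in(0,1),\qquad \Omega\to\Omega_*>0,\qquad
\frac{d\epsilon}{dN},\ \frac{d\Omega}{dN},\ \frac{d^2\Omega}{dN^2}\to0. \label{scaling}
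\end{equation}

The short-wavelength limit is justified first. Let $z=2\Gamma\Phi-h\Sigma-D\Upsilon$. The \emph{reduced system} consists of the first two of eqs.~\eqref{three} with $z=0$. It does not contain $k$. Take a solution of it, define $y$ by the third of eqs.~\eqref{three}, and compare it with the exact solution that has the same $(\Phi,\Sigma,\Upsilon,y)$ at a time $t_1$.

Denote the differences by hats. On a fixed interval $[t_1,t_2]$, the derivatives of $\hat\Phi$ and $\hat\Sigma$ are linear in $(\hat\Phi,\hat\Sigma,\hat z)$, and
\begin{gather*}
\dot{\hat z}=-D\hat y+O(|\hat\Phi|+|\hat\Sigma|+|\hat z|),\\
K\dot{\hat y}=\omega^2\hat z+O(1+|\hat\Phi|+|\hat\Sigma|+|\hat z|+|\hat y|),
\end{gather*}
with constants independent of $k$. Let
\[
E=\hat\Phi^2+\hat\Sigma^2+\hat z^2+KD\,\hat y^2/\omega^2 .
\]
The terms $\pm2D\hat z\hat y$ cancel in $\dot E$, so $\dot E\le C(E+k^{-2})$ for $k\ge1$. Since $E(t_1)=0$, the exact potential differs from the reduced one by $O(1/k)$, uniformly on $[t_1,t_2]$.

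To solve the reduced system, put
\begin{gather*}
\gamma=\frac\Gamma H=3-2\epsilon+\frac{d\ln\Omega}{dN},\qquad
j=\frac{h}{2H^2}=\epsilon-\frac32\Omega,\\
p=\frac{2H^2}{D},\qquad Y=\gamma\Phi-jH\Sigma .
\end{gather*}
The condition $z=0$ reads $H\Upsilon=pY$. Therefore
\[
\frac{d\Phi}{dN}=-\Phi+\epsilon H\Sigma+jpY,\qquad
\frac{d(H\Sigma)}{dN}=\Phi-\epsilon H\Sigma+\gamma pY .
\]
The terms containing $p$ cancel in $dY/dN$. Moreover, $d\gamma/dN$ and $dj/dN$ tend to zero, and
\begin{equation}
(\gamma+j)\Phi=Y+j\zeta,\qquad (\gamma+j)H\Sigma=\gamma\zeta-Y. \label{invert}
\end{equation}
Hence
\begin{equation}
\frac{d\zeta}{dN}=b_1\,p\,Y,\qquad \frac{dY}{dN}=b_2\zeta-b_3Y, \label{coop}
\end{equation}
where $b_1=\gamma+j$, $b_2=\epsilon\gamma-j+o(1)$ and $b_3=1+\epsilon+o(1)$. The limits of these coefficients are
\[
b_1^*=3-\epsilon_*-\tfrac32\Omega_*,\qquad
b_2^*=2\epsilon_*(1-\epsilon_*)+\tfrac32\Omega_*,\qquad b_3^*=1+\epsilon_* .
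\]
All three are positive, the first because $j\ge0$ gives $b_1^*\ge3-2\epsilon_*$. Choose $N_1$ so that the $b_i$ lie between positive constants for $N\ge N_1$.

Suppose that $\int^\infty p\,dN<\infty$, and let $b=\sup_{N\ge N_1}(b_2/b_3)$. Then $|Y|$ cannot increase when $|Y|\ge b|\zeta|$. So the logarithmic derivative of $\max(|\zeta|,|Y|/b)$ is at most $b\,b_1p$, which is integrable. Every reduced solution therefore has bounded $\Phi$.

Suppose that $\int^\infty p\,dN=\infty$, and take $\zeta=Y=1$ at $N_1$. By \eqref{coop}, both stay positive, $\zeta$ increases, and $Y$ stays above a positive constant. The first equation then gives $\zeta\to\infty$, and the second gives $Y\to\infty$. By \eqref{invert}, $\Phi\ge Y/b_1\to\infty$. The $O(1/k)$ estimate carries this over to exact solutions, by choosing first $t_2$ and then $k$ large.

Finally, suppose that $p\to p_*\in(0,\infty)$. The positive ratio $w=Y/\zeta$ obeys $dw/dN=b_2-b_3w-b_1pw^2$, so it tends to the positive root of the limiting right-hand side. Hence $\Phi=a^{\nu+o(1)}$, where $\nu$ is the positive root of
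\begin{equation}
\nu(\nu+1+\epsilon_*)=p_*\big(3-\epsilon_*-\tfrac32\Omega_*\big)
\big[2\epsilon_*(1-\epsilon_*)+\tfrac32\Omega_*\big]. \label{nu}
\end{equation}
This proves the following.

\medskip
\noindent{\bf Result 3.} {\it For any lagrangian \eqref{L} and any solution obeying \eqref{healthy} and \eqref{scaling}, the gravitational potential is bounded on all solutions of the short-wavelength equations if and only if
\begin{equation}
\int^\infty\frac{H^2}{Kc_s^2}\,d\ln a<\infty. \label{criterion}
\end{equation}
If the integral diverges, there are initial data independent of $k$ for which the exact linear solutions have $\sup_{k,t}|\Phi|=\infty$. If $2H^2/(Kc_s^2)$ has a finite positive limit, the short-wavelength potential grows with the exponent \eqref{nu}.}
\medskip

Three consequences follow, each for solutions obeying \eqref{healthy} and \eqref{scaling}.

(i) Let $P=P(\phi,X)$ and $M=M(\phi,Z)$. This covers quintessence, k-essence, tachyon and D-brane scalars with conformal or disformal couplings whose coefficients depend on $\phi$, as in [5--7,9,10]. Then $\kappa=h$, so $D=h$ and $p=1/j\ge1/\epsilon$. Condition \eqref{criterion} fails for every choice of potential and coupling. For $M=M(\phi)$, eq.~\eqref{nu} reduces to the growth rate of [10]. With $\epsilon_*=0.6$ and $\Omega_*=0.3$ it gives $\nu\simeq2.8$.

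(ii) At a regular scaling fixed point of the lagrangians of [12], which include momentum exchange, $H^2/D$ is constant. So \eqref{criterion} fails there too.

(iii) If $c_s\le1$, condition \eqref{criterion} requires $K/H^2$ to be unbounded. In the model \eqref{model}, $H^2/D=\cot^2\alpha/(2\epsilon)$ decays exponentially, so the condition holds. This model is of the scaling form of [12], but its attractor lies on the edge $2X=1$ of the domain of $L$.

\section*{Conclusion}

The decay of tachyon DE into CDM, proposed in [4] as an answer to CCP, has been realized by an action with minimal coupling to gravity. Every expanding flat solution goes from the standard early universe to accelerated expansion with $\rho_m/\rho_\phi\to2/(3q-2)$. The model avoids the obstruction of [6] because the particle mass depends on the kinetic term. As the tachyon approaches its limiting speed, energy continues to flow into CDM while the accompanying force disappears, and the gravitational potential remains bounded on all scales. Within the class \eqref{L}, no causal, non-phantom accelerated scaling solution can have this property unless $K/H^2$ is unbounded.

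The results have definite limits. The stability is linear, and the perturbations of baryons and radiation are not included. CDM is treated as a fluid with $n>0$, and the tachyon has no kinetic term where $n=0$. The final density ratio is independent of the initial data, but the epoch at which it is first approached is not. No fit to observations, and no derivation of \eqref{model} from string theory, is claimed.

\section*{References}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item A. Sen, J. High Energy Phys. {\bf 07}, 065 (2002); Mod. Phys. Lett. A {\bf 17}, 1797 (2002).
\item G. W. Gibbons, Phys. Lett. B {\bf 537}, 1 (2002); T. Padmanabhan, Phys. Rev. D {\bf 66}, 021301 (2002).
\item A. G. Riess {\it et al.}, Astron. J. {\bf 116}, 1009 (1998); S. Perlmutter {\it et al.}, Astrophys. J. {\bf 517}, 565 (1999).
\item S. K. Srivastava, {\it Tachyon driven solution to Cosmic Coincidence Problem}, arXiv preprint (November 2004).
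\item L. Amendola, Phys. Rev. D {\bf 62}, 043511 (2000).
\item L. Amendola, M. Quartin, S. Tsujikawa and I. Waga, Phys. Rev. D {\bf 74}, 023525 (2006) [astro-ph/0605488].
\item L. Amendola and D. Tocchini-Valentini, Phys. Rev. D {\bf 64}, 043509 (2001); {\bf 66}, 043528 (2002).
\item L. Amendola, M. Baldi and C. Wetterich, arXiv:0706.3064.
\item T. Koivisto, D. Wills and I. Zavala, arXiv:1312.2597.
\item L. Amendola, S. Tsujikawa and M. Sami, Phys. Lett. B {\bf 632}, 155 (2006) [astro-ph/0506222].
\item A. Pourtsidou, C. Skordis and E. J. Copeland, Phys. Rev. D {\bf 88}, 083505 (2013).
\item L. Amendola and S. Tsujikawa, arXiv:2003.02686.
\item R. Kase and S. Tsujikawa, arXiv:2005.13809.
\item S. Halder, J. de Haro, S. Pan, E. N. Saridakis, T. Saha and S. Chakraborty, arXiv:2604.21770.
\item B. J. Barros, Phys. Rev. D {\bf 99}, 064051 (2019).
\item F. Pace, A. Rozas-Fern\'andez and \"O. T. T\"urker, arXiv:2412.20118.
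\item E. A. Lim, I. Sawicki and A. Vikman, arXiv:1003.5751.
\item A. H. Chamseddine, V. Mukhanov and A. Vikman, arXiv:1403.3961.
\item H. Firouzjahi {\it et al.}, arXiv:1806.11472; L. Shen, Y. Zheng and M. Li, arXiv:1909.01248; S. A. Hosseini Mansoori, A. Talebian, Z. Molaee and H. Firouzjahi, arXiv:2108.11666.
\item V. F. Mukhanov, H. A. Feldman and R. H. Brandenberger, Phys. Rep. {\bf 215}, 203 (1992).
\item C. Gordon, D. Wands, B. A. Bassett and R. Maartens, Phys. Rev. D {\bf 63}, 023506 (2001).
\end{enumerate}

\end{document}
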